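\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\tht}{\theta}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[A short proof of the random Krein--Rutman theorem]{Contracting cones and dominated splittings in a Banach space: a short proof of the random Krein--Rutman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lian and Wang proved that a linear random dynamical system in a separable Banach space has a measurably dominated splitting whenever it has a measurably contracting family of cones of rank $k$. They also obtained the converse for $k=1$, and a weaker converse for general $k$. We give a short, self-contained proof of these results, with the full converse for every $k$. The splitting is built from a single inequality for two vectors of the cone, without any projective metric or angle index. No compactness, integrability or ergodicity is assumed.
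\end{abstract}

\maketitle

\section{Introduction}

Invariant cones and invariant splittings both express that some directions of a linear system outgrow the others. A cone condition can be checked one step at a time. A splitting depends on the whole orbit, but it is what the theories of Lyapunov exponents and invariant manifolds work with. Theorems of Krein--Rutman type lead from the first notion to the second. We study them for a cocycle
\begin{equation}\label{E:cocycle}
T^n(\om)=A(\tht^{n-1}\om)\cdots A(\om),\qquad T^0(\om)=I,
\end{equation}
of injective bounded operators on a separable Banach space $X$, driven by an invertible measure-preserving system $(\Om,\mathcal F,\PP,\tht)$.

For one operator and a convex cone, the model result is that of Krein and Rutman \cite{KR}, and Birkhoff \cite{Bir} introduced the approach through contraction of a projective metric. Versions for skew products are due to Ruelle \cite{Ru} and to Pol\'a\v cik and Tere\v s\v c\'ak \cite{PT}. Random versions are due to Arnold, Gundlach and Demetrius \cite{AGD} and to Mierczy\'nski and Shen \cite{MS}. A dominant subspace of dimension $k>1$ calls for cones of rank $k$, which are not convex. These were treated by Krasnosel'skij, Lifshits and Sobolev \cite{KLS} and by Fusco and Oliva \cite{FO} for one operator, by Tere\v s\v c\'ak \cite{Te} for skew products, and by Lian and Wang \cite{LW1} for random matrices.

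The general random theorem is the main result of Lian and Wang \cite[Theorem B]{LW}. It has three parts. First, a measurably contracting $k$-cone family yields a measurably dominated splitting with a $k$-dimensional dominant bundle. Second, such a splitting yields a cone family which is \emph{eventually} measurably contracting. Third, the word ``eventually'' can be dropped when $k=1$. The following statement contains all three parts; the definitions are in Section \ref{S:settings}.

\begin{thmA}
For every $k$, the cocycle \eqref{E:cocycle} has a measurably contracting $k$-cone family if and only if it has a measurably dominated splitting $X=E(\cdot)\oplus F(\cdot)$ with $\dim E(\cdot)=k$.
\end{thmA}

The proof of the first part in \cite{LW} modifies the cones to make them normal, proves a Birkhoff-type contraction inequality for Tere\v s\v c\'ak's angle index, and compares this index with the gap metric by means of estimates from \cite{LW1}. This produces $E$. The bundle $F$ is then obtained from a graph-transform series for an auxiliary cocycle. Feng \cite{Fe} has recently followed a similar scheme for perturbed cocycles. Related criteria in Banach spaces, under different hypotheses, use gauges on complex cones \cite{No} or Gelfand numbers \cite{BM}.

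We replace all of these steps by the following observation. Suppose that $v$ and $v+w$ lie in the cone, while the iterates of $w$ stay outside it. After one step the image of $v+w$ is well inside the cone, so we can lengthen $w$ by a definite factor without leaving the cone. Repeating this, we find that $T^nv+\rho_nT^nw$ is in the cone for an exponentially large $\rho_n$. Since $T^nw$ is outside, it must be exponentially shorter than $T^nv$. This is Lemma \ref{L:key}. It shows that an explicit double sequence of projections is Cauchy in operator norm, which gives $E$ and $F$ together, and it is also the domination inequality. For the converse we put an adapted norm on the \emph{operators} from $E$ to $F$, instead of an index on vectors as in \cite{LW}. The dimension of $E$ then plays no role.

Several ideas here have precedents. Lemma \ref{L:key} concerns only the plane spanned by $v$ and $w$. It can be seen as a one-sided, quantitative form of the cross-ratio argument of Bochi and Gourmelon \cite{BG}, which they credit to Bonatti and which goes back in spirit to \cite{Bir}. Their argument is set in finite dimensions and uses compactness and invertibility. Pushing the cone forward to find $E$, and pulling its complement back to find $F$, is the usual plan for the cone criterion; see \cite{BG} and \cite[Section 2.2]{CP}. Our cone in the converse is a tempered, infinite-dimensional analogue of the one built in \cite{BG} from an adapted metric on the Grassmannian.

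Combining Theorem A with the Multiplicative Ergodic Theorem of Lian and Lu \cite{LL}, we also recover \cite[Theorem C]{LW}. When $\log^+\|A\|$ is integrable, put
\[
\lambda_0(\om)=\lim_{n\to\infty}\frac1n\log\|T^n(\om)\|,\qquad
\kappa(\om)=\lim_{n\to\infty}\frac1n\log\|T^n(\om)\|_\kappa ,
\]
where $\|\cdot\|_\kappa$ denotes the Kuratowski measure of noncompactness.

\begin{thmB}
Let $\log^+\|A\|$ be integrable and $\lambda_0>-\infty$ a.e. Then a measurably contracting cone family exists if and only if $\lambda_0>\kappa$ a.e. In that case there is such a family for each Lyapunov exponent above $\kappa$, and these families can be chosen nested.
\end{thmB}

Section \ref{S:settings} gives the definitions and the precise form of Theorem A. Section \ref{S:cones} contains the basic inequality, and Section \ref{S:A} completes the proof of Theorem A. The only outside results needed up to that point are Birkhoff's ergodic theorem and the Hahn--Banach theorem. Section \ref{S:B} and the Appendix serve only for Theorem B.

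\section{Settings and Main Results}\label{S:settings}

\subsection{Settings}
Throughout, $(X,|\cdot|)$ is a real separable Banach space and $(\Om,\mathcal F,\PP)$ is a complete probability space. The map $\tht$ is a bijection of $\Om$ such that $\tht$ and $\tht^{-1}$ are measurable and preserve $\PP$. The generator $A:\Om\to L(X)$ is injective a.e.\ and \emph{strongly measurable}, that is, $\om\mapsto A(\om)x$ is measurable for each $x\in X$. By separability, products of strongly measurable families are strongly measurable and their norms are measurable.

A splitting $X=E(\om)\oplus F(\om)$ into closed subspaces is \emph{measurable} if its projections $\pi_E,\pi_F$ are strongly measurable. A measurable $f:\Om\to(0,\infty)$ is \emph{tempered} if $\log f(\tht^n\om)=o(|n|)$ as $n\to\pm\infty$, for a.e.\ $\om$. Countably many almost sure statements hold together on a $\tht$-invariant set of full measure, and we restrict to such sets without comment. The argument $\om$ is often omitted.

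\begin{definition}
A \emph{$k$-cone} is a closed set $C\subset X$ with $\mathbb RC\subset C$ which contains a subspace of dimension $k$ and meets some subspace of codimension $k$ only in $0$. It is \emph{solid} if $\inte C\ne\emptyset$.
\end{definition}

\subsection{Main Results}
Let $k:\Om\to\{1,2,\dots\}$ be measurable and $\tht$-invariant. Following \cite{LW}, a family $\{C(\om)\}$ of solid $k(\om)$-cones is \emph{measurably contracting} if the following hold a.e.
\begin{itemize}
\item[{\bf C1)}] $A(\om)C(\om)\subset C(\tht\om)$.
\item[{\bf C2)}] There is a measurable splitting $X=E_0\oplus F_0$ with $\dim E_0=k$, $E_0\setminus\{0\}\subset\inte C$ and $F_0\cap C=\{0\}$.
\item[{\bf C3)}] There is a tempered $\chi\ge1$ such that
\[
|x|\le\chi(\om)\,|x-z|\qquad\text{for all }x\in A(\om)C(\om),\ z\notin C(\tht\om).
\]
\end{itemize}
By homogeneity, C3) says that the unit vectors of $A(\om)C(\om)$ are at distance at least $1/\chi(\om)$ from $X\setminus C(\tht\om)$, which is how it is phrased in \cite{LW}.

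A measurable splitting $X=E\oplus F$ with $\dim E=k$ is a \emph{measurably dominated splitting} if the following hold a.e.
\begin{itemize}
\item[{\bf D1)}] $A(\om)E(\om)=E(\tht\om)$ and $A(\om)F(\om)\subset F(\tht\om)$.
\item[{\bf D2)}] The function $\max\{\|\pi_E\|,\|\pi_F\|\}$ is tempered.
\item[{\bf D3)}] There are a $\tht$-invariant measurable $\delta>0$ and a tempered $K\ge1$ with
\[
\big\|(T^n(\om)|_{E(\om)})^{-1}\big\|\,\big\|T^n(\om)|_{F(\om)}\big\|\le K(\om)e^{-n\delta(\om)}\qquad\text{for all }n\ge0 .
\]
\end{itemize}

Theorem A consists of the next two statements.

\begin{theorem}\label{T:direct}
If $\{C(\om)\}$ is a measurably contracting $k$-cone family, then there is a measurably dominated splitting $X=E\oplus F$ with $\dim E=k$ and
\begin{equation}\label{E:position}
E\setminus\{0\}\subset\inte C,\qquad F\cap C=\{0\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T:converse}
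If $X=E\oplus F$ is a measurably dominated splitting with $\dim E=k$, then there is a measurably contracting $k$-cone family satisfying \eqref{E:position}.
\end{theorem}

\begin{remark}
The eventual contraction of \cite{LW} replaces C3) by the inequality $|x|\le\chi'(\tht^m\om)|x-z|$ for $x\in T^m(\om)C(\om)$ and $z\notin C(\tht^m\om)$. Here $\chi'$ is tempered, and $m$ is required to exceed a measurable threshold. Conditions C1) and C3) give this for all $m\ge1$, with $\chi'=\chi\circ\tht^{-1}$. Thus Theorem \ref{T:direct} gives part (i) of \cite[Theorem B]{LW}, Theorem \ref{T:converse} strengthens part (ii), and together they extend part (iii) to all $k$.
\end{remark}

\section{Properties of contracting $k$-cones}\label{S:cones}

Assume C1)--C3), and write
\[
\gamma(\om)=\chi(\tht^{-1}\om),\qquad D(\om)=A(\tht^{-1}\om)C(\tht^{-1}\om),\qquad N(\om)=\big(X\setminus C(\om)\big)\cup\{0\}.
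\]
The sets $D\subset C$ and $N$ are stable under multiplication by real numbers. We use the hypotheses through three facts:
\begin{align}
x\in D,\ |r|\le|x|/\gamma\quad&\Longrightarrow\quad x+r\in C,\label{E:room}\\
x\in D,\ z\in N\quad&\Longrightarrow\quad |x|\le\gamma|x+z|\ \text{ and }\ |z|\le2\gamma|x+z|,\label{E:angle}\\
A(\om)w\in N(\tht\om)\quad&\Longrightarrow\quad w\in N(\om).\label{E:back}
\end{align}
The first follows from C3) because $C$ is closed. The second follows from C3) and $|z|\le|x|+|x+z|$. The third follows from C1) and injectivity. For $n\ge0$ define
\[
\rho_n(\om)=\prod_{j=1}^n\Big(1+\frac1{2\gamma(\tht^j\om)^2}\Big),\qquad
q_n(\om)=\frac{3\gamma(\tht^n\om)}{\rho_n(\om)} .
\]

\begin{lemma}\label{L:key}
Let $n\ge1$ and $T^n(\om)w\in N(\tht^n\om)$.
\begin{itemize}
\item[(i)] If $v$ and $v+w$ belong to $C(\om)$, then $|T^n(\om)w|\le q_n(\om)\,|T^n(\om)v|$.
\item[(ii)] If $v\in D(\om)$, then $|v|\,|T^n(\om)w|\le\gamma(\om)q_n(\om)\,|w|\,|T^n(\om)v|$.
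\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $v_j=T^j(\om)v$ and $w_j=T^j(\om)w$, and let $C_j,D_j,N_j,\gamma_j$ denote the values at $\tht^j\om$. For $1\le j\le n$ we have $v_j\in D_j$ by C1), and $w_j\in N_j$ by \eqref{E:back}. We claim that
\[
v_j+\rho_jw_j\in C_j\qquad(0\le j\le n).
\]
For $j=0$ this is the hypothesis. If it holds for $j-1$, then
\[
x_j:=v_j+\rho_{j-1}w_j\in D_j .
\]
Applying \eqref{E:angle} to $v_j$ and $\rho_{j-1}w_j$ gives $|\rho_{j-1}w_j|\le2\gamma_j|x_j|$. Hence the vector $r=\rho_{j-1}w_j/(2\gamma_j^2)$ has $|r|\le|x_j|/\gamma_j$. By \eqref{E:room}, $v_j+\rho_jw_j=x_j+r\in C_j$, which proves the claim.

Now apply \eqref{E:angle} to $x_n\in D_n$ and $-\rho_{n-1}w_n\in N_n$, whose sum is $v_n$. This gives $\rho_{n-1}|w_n|\le2\gamma_n|v_n|$, and (i) follows because $\rho_n\le\frac32\rho_{n-1}$.

(ii) We may assume $v,w\ne0$ and rescale $w$ so that $|w|=|v|/\gamma(\om)$. Then $v+w\in C(\om)$ by \eqref{E:room}, and (i) applies.
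\end{proof}

\begin{lemma}\label{L:rate}
There are a $\tht$-invariant measurable $\delta>0$ and a tempered $Q\ge1$ such that $q_n\le Qe^{-n\delta}$ for all $n\ge0$. In particular, $q_n(\om)\to0$ and $q_n(\tht^{-n}\om)\to0$ a.e.
\end{lemma}

\begin{proof}
The function $\phi=\log(1+\frac1{2\gamma^2})$ is bounded and positive. Let $2\delta$ be its conditional expectation given the invariant sets, so that $\delta>0$ a.e. Fix $\om$, and define $S_j$ for $j\in\mathbb Z$ by $S_0=0$ and $S_j-S_{j-1}=\phi(\tht^j\om)$. Birkhoff's theorem for $\tht$ and $\tht^{-1}$ gives $S_j=2j\delta+o(|j|)$. Since $\gamma$ is tempered, for each $\varepsilon\in(0,\delta(\om))$ there is $c=c(\om,\varepsilon)$ such that
\[
\log q_n(\tht^j\om)=\log\big(3\gamma(\tht^{j+n}\om)\big)-S_{j+n}+S_j\le c+\varepsilon(|j|+n)-2n\delta
\]
for all $j\in\mathbb Z$ and $n\ge0$. Therefore $Q=\sup_{n\ge0}e^{n\delta}q_n$ satisfies $1\le Q(\tht^j\om)\le e^{c+\varepsilon|j|}$. So $Q$ is finite and tempered.
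\end{proof}

\section{Proof of Theorem A}\label{S:A}

\subsection{Proof of Theorem \ref{T:direct}}
For $m,n\ge1$ let
\[
E_m(\om)=T^m(\tht^{-m}\om)E_0(\tht^{-m}\om),\qquad F_n(\om)=\{w:T^n(\om)w\in F_0(\tht^n\om)\}.
\]
The space $E_m$ has dimension $k$ and lies in $D$. The space $F_n$ is closed, has codimension at most $k$, and lies in $N$ by \eqref{E:back}. Since $D\cap N=\{0\}$, we get $X=E_m\oplus F_n$. Let $P_{m,n}$ be the projection onto $E_m$ along $F_n$. By \eqref{E:angle},
\begin{equation}\label{E:bound}
\|P_{m,n}\|\le\gamma,\qquad\|I-P_{m,n}\|\le2\gamma .
\end{equation}
Moreover $A(\om)E_m(\om)=E_{m+1}(\tht\om)$ and $A(\om)F_{n+1}(\om)\subset F_n(\tht\om)$, so that
\begin{equation}\label{E:commute}
A(\om)P_{m,n+1}(\om)=P_{m+1,n}(\tht\om)A(\om).
\end{equation}

\begin{prop}\label{P:limit}
As $m,n\to\infty$, the projections $P_{m,n}(\om)$ converge a.e.\ in operator norm. The limit $P$ is strongly measurable.
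\end{prop}

\begin{proof}
Let $x\in X$, and first let $m'\ge m$. The vectors $P_{m',n}x$ and $P_{m,n}x$ both lie in $T^m(\tht^{-m}\om)C(\tht^{-m}\om)$, and their difference lies in $F_n\subset N(\om)$. Lemma \ref{L:key}(i) at $\tht^{-m}\om$, together with \eqref{E:bound}, gives
\[
|P_{m',n}x-P_{m,n}x|\le\gamma(\om)\,q_m(\tht^{-m}\om)\,|x|\qquad\text{for all }n .
\]
Next let $n'\ge n$, and put $f=x-P_{m,n}x$ and $f'=x-P_{m,n'}x$. Their difference $d=f-f'$ lies in $E_m\subset D$, while $T^nf$ and $T^nf'$ lie in $N(\tht^n\om)$ by \eqref{E:back}. Lemma \ref{L:key}(ii) gives
\[
|d|\,|T^nd|\le|d|\,\big(|T^nf|+|T^nf'|\big)\le\gamma q_n\big(|f|+|f'|\big)\,|T^nd| .
\]
By injectivity and \eqref{E:bound},
\[
|P_{m,n'}x-P_{m,n}x|=|d|\le4\gamma(\om)^2q_n(\om)\,|x|\qquad\text{for all }m .
\]
These two bounds and Lemma \ref{L:rate} show that $(P_{m,n})$ is Cauchy.

It remains to check that each $P_{m,n}x$ is measurable. The operators
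\[
U(\om)=T^m(\tht^{-m}\om)\pi_{E_0}(\tht^{-m}\om),\qquad V(\om)=\pi_{E_0}(\tht^n\om)T^n(\om)
\]
are strongly measurable, with $UX=E_m$ and $\ker V=F_n$. Fix a dense sequence $(y_i)$ in $X$, and let $i_l(\om)$ be the least $i$ with $|V(x-Uy_i)|<1/l$. It exists because $Vx=VP_{m,n}x$ and $P_{m,n}x\in UX$. Since $V$ is injective on the finite-dimensional space $E_m$, the measurable vectors $Uy_{i_l}$ converge to $P_{m,n}x$ as $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:direct}]
The limit $P$ is a projection. It has rank $k$, because two projections at distance less than $1$ are each injective on the range of the other. Put $E=PX$ and $F=\ker P$. Passing to the limit in \eqref{E:bound} gives D2). From \eqref{E:commute} we get $A(\om)P(\om)=P(\tht\om)A(\om)$, which gives D1) since $A$ is injective and $k$ is invariant.

As $C$ is closed and contains every $E_m$, it contains $E$. By D1) it follows that $E\subset D$, so $E\setminus\{0\}\subset\inte C$ by \eqref{E:room}. If $x\in F\cap D$, then \eqref{E:angle} with $z=P_{m,n}x-x\in N$ gives $|x|\le\gamma|P_{m,n}x|\to0$. Thus $F\cap D=\{0\}$. The injective map $A(\om)$ sends $F(\om)\cap C(\om)$ into $F(\tht\om)\cap D(\tht\om)$, so $F\cap C=\{0\}$. This proves \eqref{E:position}.

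Finally, let $v\in E$ and $w\in F$ be unit vectors and let $n\ge1$. Then $v\in D$ and $T^nw\in F(\tht^n\om)\subset N(\tht^n\om)$. Lemmas \ref{L:key}(ii) and \ref{L:rate} give $|T^nw|\le\gamma Qe^{-n\delta}|T^nv|$. Hence D3) holds with $K=\gamma Q$.
\end{proof}

\subsection{Proof of Theorem \ref{T:converse}}
Assume D1)--D3). For a linear map $L:E(\om)\to F(\om)$, the operator $T^n(\om)$ carries the graph of $L$ onto the graph of
\[
\Gamma^n_\om L=T^n(\om)\,L\,(T^n(\om)|_{E(\om)})^{-1}:E(\tht^n\om)\to F(\tht^n\om).
\]
Define the norm $\|L\|_\om=\sup_{n\ge0}e^{n\delta(\om)}\|\Gamma^n_\om L\|$. By D3) and the identity $\Gamma^n_{\tht\om}\Gamma^1_\om=\Gamma^{n+1}_\om$,
\begin{equation}\label{E:adapted}
\|L\|\le\|L\|_\om\le K(\om)\|L\|,\qquad\|\Gamma^1_\om L\|_{\tht\om}\le e^{-\delta(\om)}\|L\|_\om .
\end{equation}
For $s\ge0$ let
\[
G_s(\om)=\{v+Lv:\ v\in E(\om),\ \|L\|_\om\le s\},\qquad\text{and put}\quad C(\om)=\overline{G_1(\om)} .
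\]
We also need the tempered functions $p=1+\|\pi_E\|\ge\|\pi_F\|$ and $\beta=8pK/(1-e^{-\delta})$.

\begin{lemma}\label{L:margin}
If $x\in G_{e^{-\delta}}$ and $|r|<|x|/\beta$, then $x+r\in G_1$.
\end{lemma}

\begin{proof}
Write $x=v+Lv$ with $\|L\|_\om\le e^{-\delta}$. Then $\|L\|\le1$ and $|v|\ge|x|/2$. We have
\[
x+r=v'+Lv'+f,\qquad\text{where }v'=v+\pi_Er\in E,\quad f=\pi_Fr-L\pi_Er\in F .
\]
Here $|v'|\ge|x|/2-p|r|\ge|x|/4>0$ and $|f|\le2p|r|$. By the Hahn--Banach theorem there is a linear map $M:E\to F$ with $Mv'=f$ and $\|M\|=|f|/|v'|\le8p/\beta$. Thus $x+r=v'+(L+M)v'$, and \eqref{E:adapted} gives $\|L+M\|_\om\le e^{-\delta}+8pK/\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
The set $C$ is closed and $\mathbb RC\subset C$. By \eqref{E:adapted}, $|\pi_Fx|\le|\pi_Ex|$ for $x\in C$, so $F\cap C=\{0\}$. Since $E\subset G_{e^{-\delta}}$, Lemma \ref{L:margin} gives $E\setminus\{0\}\subset\inte C$. So $C$ is a solid $k$-cone satisfying \eqref{E:position}, and C2) holds with $E_0=E$ and $F_0=F$.

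By \eqref{E:adapted} and continuity, $A(\om)C(\om)\subset\overline{G_{e^{-\delta}}(\tht\om)}$, which gives C1). Lemma \ref{L:margin} shows that $|x|\le\beta|x-z|$ for $x\in G_{e^{-\delta}}$ and $z\notin C$, and this inequality extends to $x$ in the closure of $G_{e^{-\delta}}$. Hence C3) holds with $\chi=\beta\circ\tht$.
\end{proof}

\section{Proof of Theorem B}\label{S:B}

We use the following part of the Multiplicative Ergodic Theorem. In its statement $E^i$ is the sum of the first $i$ Oseledets spaces, and on $E^i(\om)$ we write $T^{-n}(\om)$ for the inverse of $T^n(\tht^{-n}\om)|_{E^i(\tht^{-n}\om)}$.

\begin{theorem}[Lian and Lu \cite{LL}]\label{T:MET}
Let $\log^+\|A\|$ be integrable and $\lambda_0>\kappa$ a.e. There are invariant measurable functions $\ell\in\{1,2,\dots,\infty\}$ and $\lambda_0=\lambda_1>\lambda_2>\cdots$, the latter being the $\ell$ Lyapunov exponents above $\kappa$, with the following property. Put $\lambda_{\ell+1}=\kappa$ if $\ell<\infty$. For each $i\ge1$, on the set $\{\ell\ge i\}$ there is a measurable splitting $X=E^i\oplus F^i$ with $1\le\dim E^i<\infty$ which satisfies {\rm D1)} and {\rm D2)}. Moreover $F^i\subset F^j$ for $j\le i$,
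\[
\limsup_{n\to\infty}\frac1n\log\|T^n|_{F^i}\|\le\lambda_{i+1},
\]
and $E^i$ is spanned by vectors $v$ with $\lim_{n\to\infty}\frac1n\log|T^{-n}v|\le-\lambda_i$.
\end{theorem}

\begin{proof}[Proof of Theorem B]
Suppose that a measurably contracting cone family exists, and take the splitting given by Theorem \ref{T:direct}. Since $T^n\pi_E$ has finite rank, D3) gives
\[
\|T^n\|_\kappa\le2\|T^n\pi_F\|\le2\|\pi_F\|\,Ke^{-n\delta}\,\|T^n\| .
\]
Hence $\kappa\le\lambda_0-\delta<\lambda_0$.

Conversely, let $\lambda_0>\kappa$ a.e. Fix $i$ and work on $\{\ell\ge i\}$. Splitting this set into countably many invariant pieces, we may assume that $\lambda_i$ is bounded. Put $\delta=\min\{1,(\lambda_i-\lambda_{i+1})/4\}$ and
\[
K_E=\sup_{n\ge0}e^{n(\lambda_i-\delta)}\|T^{-n}|_{E^i}\|,\qquad
K_F=\sup_{n\ge0}e^{-n(\lambda_i-3\delta)}\|T^n|_{F^i}\|,
\]
where the terms with $n=0$ are taken to be $1$. Both functions are measurable, and they are finite by Theorem \ref{T:MET}. We have $T^{-n}(\om)=T^{-n-1}(\tht\om)A(\om)$ on $E^i(\om)$, and $T^{n+1}(\om)=T^n(\tht\om)A(\om)$. So each of the two functions satisfies $g\le c\max\{1,\|A\|\}\,(g\circ\tht)$ for a constant $c$, and is tempered by Lemma \ref{L:tempered}. Now
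\[
\big\|(T^n(\om)|_{E^i(\om)})^{-1}\big\|\,\big\|T^n(\om)|_{F^i(\om)}\big\|\le K_E(\tht^n\om)K_F(\om)e^{-2n\delta}.
\]
Thus D3) holds with $K=K_F\sup_{n\ge0}e^{-n\delta}K_E\circ\tht^n$, which is tempered by the last step in the proof of Lemma \ref{L:rate}.

Theorem \ref{T:converse} therefore gives a measurably contracting family $C^i$ of rank $\dim E^i$, with some tempered function $\chi_i$ in C3). The unions $C^1\cup\dots\cup C^i$ are nested. They satisfy C1), they satisfy C2) with the splitting $E^i\oplus F^i$ because $F^i\subset F^j$ for $j\le i$, and they satisfy C3) with $\max_{j\le i}\chi_j$.
\end{proof}

\begin{remark}
The nested families above give the conclusion of \cite[Theorem 6]{LW}. They need not have the explicit Lyapunov-norm form displayed in \cite[Theorem A]{LW}. We have not treated the auxiliary notion of domination in probability studied in that paper.
\end{remark}

\appendix
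\section{A criterion for temperedness}

The following lemma is standard; see Ma\~n\'e \cite{Ma}.

\begin{lemma}\label{L:tempered}
Let $g\ge1$ be finite and measurable. If $g\le h\cdot(g\circ\tht)$ with $\log^+h$ integrable, then $g$ is tempered.
\end{lemma}

\begin{proof}
The function $\log g-\log g\circ\tht$ has integrable positive part, so its Birkhoff averages along $\tht$ and $\tht^{-1}$ converge a.e.\ in $[-\infty,\infty)$. The sums telescope, so $\frac1n\log g(\tht^{\pm n}\om)$ converges a.e.\ in the extended real line. Since $\tht$ preserves $\PP$, these sequences tend to $0$ in probability. The limits are therefore $0$.
\end{proof}

\end{document}
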